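\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Gb{{\mathbf G}}\def\Hb{{\mathbf H}}\def\Kb{{\mathbf K}}
\def\Lb{{\mathbf L}}\def\Mb{{\mathbf M}}\def\Nb{{\mathbf N}}
\def\Pb{{\mathbf P}}\def\Rb{{\mathbf R}}\def\Sb{{\mathbf S}}
\def\Tb{{\mathbf T}}\def\Ub{{\mathbf U}}\def\Xb{{\mathbf X}}
\def\Yb{{\mathbf Y}}\def\Cb{{\mathbf C}}\def\Db{{\mathbf D}}
\def\LC{{\mathcal L}}\def\AC{{\mathcal A}}\def\GC{{\mathcal G}}
\def\CM{{\mathbb C}}\def\FM{{\mathbb F}}\def\ZM{{\mathbb Z}}
\def\Tr{\operatorname{Tr}}
\def\le{\leqslant}\def\ge{\geqslant}
\def\fin{~${\scriptstyle{\blacksquare}}$}
\newcommand{\step}[1]{\bigskip\noindent{\bfseries\itshape #1}}
\newcommand{\fact}[2]{\begin{equation}\label{#1}
\parbox{0.86\textwidth}{\it #2}\end{equation}}

\begin{document}

\title{On the irreducibility of inverse images under the Lang map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
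Bonnaf\'e and Rouquier showed that the Deligne-Lusztig variety of a parabolic
subgroup is irreducible exactly when this subgroup lies in no proper $F$-stable
subgroup. We extend their criterion to every connected subgroup of maximal rank,
provided that the subgroup is spherical or that $q$ exceeds an absolute constant.
The unrestricted statement is false for $G_2(2)$. We also find, for all $q$, the
components of the varieties which define Lusztig induction. Finally, we prove a
criterion for arbitrary morphisms to a simply connected simple group, under a
degree bound which is optimal up to an absolute constant.
\end{abstract}

\maketitle

We work over an algebraic closure $k$ of $\FM_p$. We fix a connected reductive
group $\Gb$ and a Steinberg endomorphism $F$ of $\Gb$. Thus some $F^\delta$ is the
Frobenius endomorphism of an $\FM_{q^\delta}$-structure, and this defines a real
number $q>1$. Let $\LC(g)=g^{-1}F(g)$ be the Lang map. Subgroups are assumed to be
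closed. To a connected subgroup $\Hb$ of $\Gb$ we attach the varieties
$$\Yb_\Hb=\LC^{-1}(\Hb)\quad\text{and}\quad
\Xb_\Hb=\{g\Hb\in\Gb/\Hb~|~g^{-1}F(g)\in\Hb\cdot F(\Hb)\}.$$
We write $\langle\Hb\rangle_F$ for the smallest $F$-stable subgroup containing
$\Hb$; it is connected. We call $\Hb$ {\it spherical} if a Borel subgroup of $\Gb$
has finitely many orbits on $\Gb/\Hb$.

\bigskip

\noindent{\bf Theorem A.}
{\it There is an absolute constant $q_0$ with the following property. Let $\Hb$ be
a connected subgroup of $\Gb$ of maximal rank. Assume that $\Hb$ is spherical, or
that $q>q_0$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\Xb_\Hb$ is irreducible;
\item[(ii)] $\Yb_\Hb$ is irreducible;
\item[(iii)] $\Hb$ lies in no proper $F$-stable subgroup of $\Gb$.
\end{itemize}
If $\Hb$ is spherical, the irreducible components of either variety are in
bijection with $\Gb^F/\langle\Hb\rangle_F^F$. If all the simple factors of $\Gb$
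have rank at least $9$, one can take $q_0=13$.}

\bigskip

Parabolic subgroups are spherical, and for them Theorem A is the theorem of
Bonnaf\'e and Rouquier \cite{BoRo}. The case of a Borel subgroup is due to Lusztig
and to Digne and Michel \cite[Proposition 8.4]{DiMi}. G\"ortz \cite{Go} later gave
another proof, together with a connectedness criterion for unions of
Deligne-Lusztig varieties. All the earlier forms of the criterion known to us
concern varieties of parabolic subgroups, and we do not use them. Theorem A
applies for instance to any Levi subgroup and to any maximal torus, $F$-stable or
not.

The next result deals with subgroups of smaller rank, with no condition on $q$.
The varieties in (b) are those which define Lusztig induction.

\bigskip

\noindent{\bf Theorem B.}
{\it {\rm (a)} If $\Gb$ is semisimple and simply connected, then {\rm (i)},
{\rm (ii)} and {\rm (iii)} are equivalent for every connected spherical subgroup
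$\Hb$.

{\rm (b)} Let $\Gb$ be arbitrary, let $\Ub$ be the unipotent radical of a parabolic
subgroup having an $F$-stable Levi complement, and let $\Nb=\langle\Ub\rangle_F$.
The irreducible components of $\Xb_\Ub$, and those of $\Yb_\Ub$, form the
$\Gb^F$-set $\Gb^F/O^{p'}(\Nb^F)$, where $O^{p'}(\Nb^F)$ is the group generated by
the unipotent elements of $\Nb^F$.}

\bigskip

For large $q$, Theorem A comes from a statement which involves no group structure
on the source. Assume that $\Gb$ is simple and simply connected. If its rank is at
least $9$, then $\Gb$ is classical and we let $V$ be its irreducible natural
module, of highest weight $\varpi_1$. If its rank is at most $8$, we let $V$ come
from a faithful representation of the Chevalley group scheme over $\ZM$, chosen
once for each root system. Let $A_e\subset k[\Gb]$ be the space of polynomials of
degree $\le e$ in the entries of $g$ and $g^{-1}$ on $V$. It is stable under left
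and right translations.

Let $\nu:\Sb\to\Gb$ be a morphism of varieties. A {\it curve of degree $\le d$} in
$\Sb$ is a morphism from a smooth connected curve $\Cb$ to $\Sb$ such that the
poles of the pull-backs of all $f\in A_1$, on the smooth completion of $\Cb$, are
bounded by one effective divisor of degree $\le d$. We say that $\nu$ is
{\it $d$-connected} if there is a point $s_0$ such that the points joined to $s_0$
by chains of such curves are dense in $\Sb$. We put
$$\Yb_\nu=\{(s,g)\in\Sb\times\Gb~|~\LC(g)=\nu(s)\}.$$
If $F$ is the $m$-th power of an endomorphism for some $m\ge2$, we take the least
such $m$ and put $q_1=q^{1/m}$. Otherwise we put $q_1=1$. Note that
$q_1\le\sqrt q$.

\bigskip

\noindent{\bf Theorem C.}
{\it There is an absolute constant $c$ with the following property. Let $\Gb$ be
simple and simply connected and let $\nu:\Sb\to\Gb$ be $d$-connected, with $d\ge1$
and $q>c\,d\,q_1$. Then $\Yb_\nu$ is connected if and only if $\nu(\Sb)$ lies in no
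set $a^{-1}\Mb F(a)$, where $a\in\Gb$ and $\Mb$ is a proper connected $F$-stable
subgroup. In rank at least $9$, the condition on $q$ can be replaced by
$q-1>d\max(6,q_1+1)$.}

\bigskip

Particular pull-backs of the Lang map have long been used to realize $\Gb^F$ as a
Galois group, notably by Nori \cite{No} and by Albert and Maier \cite{AlMa}.
Theorem C decides the question for all pull-backs of small degree. The hypotheses
of Theorems A and C cannot be dropped:

\bigskip

\noindent{\bf Theorem D.}
{\it {\rm (a)} There is a connected subgroup of maximal rank, in a group with
$\Gb^F\simeq G_2(2)$, which satisfies {\rm (iii)} but neither {\rm (i)} nor
{\rm (ii)}.

{\rm (b)} For every prime power $q$, the same holds for a connected subgroup of
dimension $1$, in a group with $\Gb^F\simeq SU_3(q)$.

{\rm (c)} There is an absolute constant $c'$ such that, for every simple simply
connected $\Gb$ and every $F$, there is a surjective $d$-connected morphism
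$\nu:\Gb\to\Gb$ with $d\le c'q/q_1$ and $\Yb_\nu$ disconnected.}

\bigskip

\noindent{\sc Remark 1 - }
Suppose that $V$ is faithful, and let $\Sb$ be an irreducible closed subvariety of
$\Gb$ of degree $\le d$ in $\operatorname{End}(V)^2$. Then the inclusion of its
smooth locus is $d$-connected. Indeed, by B\'ezout's theorem, transversal linear
sections through a smooth point $s_0$ give curves of degree $\le d$ with any
prescribed tangent line at $s_0$. The closure of their union has the same tangent
cone as $\Sb$, so it equals $\Sb$. Theorem C therefore decides the irreducibility of
$\LC^{-1}(\Sb)$.

\bigskip

\noindent{\sc Remark 2 - }
We do not determine the best value of $q_0$, and we do not compute $c$ in rank at
most $8$. So, apart from Theorem D(a), the case of a non-spherical subgroup of
maximal rank with $q\le q_0$ remains open. Theorem C uses results of Larsen and
Pink \cite{LaPi} and of Guralnick and Tiep \cite{GuTi}. The latter depend on the
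classification of finite simple groups. Theorem B and the spherical case of
Theorem A do not.

\bigskip

We now turn to the proofs. Since $\LC$ is a finite \'etale Galois covering with
group $\Gb^F$, the variety $\Yb_\Hb$ is smooth of pure dimension $\dim\Hb$, and
$\Gb^F$ is transitive on its components. The stabilizer of the component through
$1$ is the intersection of that component with $\Gb^F$.

\step{First step: necessity of the conditions.}
Let $\Mb=\langle\Hb\rangle_F$. We have surjective $\Gb^F$-equivariant maps
\begin{equation}\label{maps}
\Yb_\Hb\longrightarrow\Xb_\Hb\longrightarrow(\Gb/\Mb)^F=\Gb^F/\Mb^F.
\end{equation}
The first is onto because $\LC(g)=hF(h')$ implies $\LC(gh'^{-1})=h'h$. Its fibres
are cosets of $\Hb\cap F^{-1}(\Hb)$. If this group is connected, the components of
$\Yb_\Hb$ have disjoint constructible images, which $\Gb^F$ permutes transitively.
Hence:
\fact{fibres}{If $\Hb\cap F^{-1}(\Hb)$ is connected, the irreducible components of
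$\Yb_\Hb$ and of $\Xb_\Hb$ correspond bijectively.}
We also need the following fact.
\fact{proper}{If $\Mb$ is a connected $F$-stable subgroup with $\Mb^F=\Gb^F$, then
$\Mb$ contains $[\Gb,\Gb]$.}
Indeed, let $\Ub$ be the unipotent radical of an $F$-stable Borel subgroup of
$\Mb$. The $p$-part of $|\Mb^F|$ is $q^{\dim\Ub}$, and the same formula holds for
$\Gb$. So $\Ub$ is the unipotent radical of an $F$-stable Borel subgroup of $\Gb$.
Some $\Gb^F$-conjugate of $\Ub$ is opposite to $\Ub$, and these two subgroups of
$\Mb$ generate $[\Gb,\Gb]$.

By (\ref{maps}) and (\ref{proper}), we have (ii) $\Rightarrow$ (i) $\Rightarrow$
(iii) whenever $\Hb$ has maximal rank or $\Gb$ is semisimple. In Theorem C, the map
$(s,g)\mapsto(s,ga^{-1})$ identifies $\Yb_\nu$ with $\Yb_{a\nu F(a)^{-1}}$. If
$\nu(\Sb)\subset\Mb$, then $\Yb_\nu$ maps onto $\Gb^F/\Mb^F$. This gives the ``only
if'' part of Theorem C.

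\step{Second step: counting points.}
Like Lusztig and Digne-Michel, we count rational points by means of a trace. The
Hecke algebra is replaced by a spectral estimate, obtained by the quasirandomness
argument of Gowers \cite{Gow}. Let $\Hb$ be connected and let
$\Mb=\langle\Hb\rangle_F$.
\fact{count}{Let $\Lb$ be an $F$-stable connected reductive subgroup of
$N_\Gb(\Hb)$ such that a Borel subgroup of $\Db=\Gb\times\Lb$ has finitely many
orbits on $\Gb/\Hb$. Assume either that $\Hb$ has maximal rank, or that $\Mb=\Gb$
is semisimple and simply connected. Then $\Yb_\Hb$ has $|\Gb^F/\Mb^F|$ irreducible
components.}
Here $\Lb$ acts by right translation. With $\Lb=1$, this statement and the first
step prove Theorem B(a) and the spherical case of Theorem A.

\medskip

\noindent{\it Proof of (\ref{count}) -}
Fix a maximal torus $\Tb$ of $\Gb$, contained in $\Hb$ in the first case. Choose
$n_0$ such that $F^{n_0}$ is a Frobenius endomorphism which splits $\Tb$ and $\Lb$
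and stabilizes $\Hb$ and each component of $\Yb_\Hb$. Let $n$ tend to infinity
through multiples of $n_0$. Put $Q=q^n$, and write $G_n=\Gb^{F^n}$,
$H_n=\Hb^{F^n}$, and so on. Implied constants do not depend on $n$.

On the space $\CM[G_n]$ of functions on $G_n$, consider the unitary operator
$\phi:f\mapsto f\circ F$. Let $\Pi_i$ be the orthogonal projection onto the
functions invariant under right translation by $F^{-i}(H_n)$, so that
$\Pi_i=\phi^i\Pi_0\phi^{-i}$. Let $\Theta=\Pi_0\phi\Pi_0$, acting on
$E=\CM[G_n/H_n]$. Then
$$\Tr\Theta=\Tr(\phi\Pi_0)=
\frac{|\{(g,h)\in G_n\times H_n~|~F(g)h=g\}|}{|H_n|}
=\frac{|\Yb_\Hb^{F^n}|}{|H_n|}.$$
By the Lang-Weil estimate, this tends to the number of components of $\Yb_\Hb$.
Write $E=E'\oplus E''$, where $E'=\CM[G_n/M_n]$ and $E''$ is its orthogonal
complement. Both are stable under $\Theta$. They are also stable under $D_n$, since
$\Lb$ normalizes $\Mb$. The trace of $\Theta$ on $E'$ is
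$|(\Gb/\Mb)^F|=|\Gb^F/\Mb^F|$. So we must show that its trace on $E''$ tends to
$0$.

{\it The spectral radius.}
Let $\rho$ be a non-trivial irreducible representation of $M_n$ with
$\rho^{H_n}\ne0$. We claim that $\dim\rho\ge(Q-1)/2$. The group $M_n$ is generated
by the root subgroups $U_{\alpha,n}$ that it contains, together with
$T_n\subset H_n$ in the first case. So some $U_{\alpha,n}$ acts non-trivially in
$\rho$. The orbits of $T_n$ on the non-trivial characters of $U_{\alpha,n}$ have at
least $(Q-1)/2$ elements, whence the claim.

The groups $F^{-i}(\Hb)$ form a periodic sequence and generate $\Mb$. So, for some
$m\ge1$, the product map
$$\Hb\times F^{-1}(\Hb)\times\cdots\times F^{-m}(\Hb)\longrightarrow\Mb$$
is surjective. Let $\mu$ be the probability measure on $M_n$ which is the image of
the uniform measure on rational points. Write $\mu=\mu'+\mu''$, where $\mu'$ is the
restriction of $\mu$ to a fixed dense open subset over which the fibres have their
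generic dimension. Counting points gives $\mu'(g)=O(|M_n|^{-1})$ uniformly in $g$,
and shows that $\mu''$ has mass $O(Q^{-1})$. By the Plancherel formula,
$$\dim\rho\cdot\|\rho(\mu')\|^2\le|M_n|\sum_g\mu'(g)^2=O(1).$$
So $\|\rho(\mu)\|=O(Q^{-1/2})$ for $\rho$ as above. If $\rho^{H_n}=0$, then
$\rho(\mu)=0$. Now $\Theta^m=\Pi_0\Pi_1\cdots\Pi_m\phi^m$, and $\Pi_0\cdots\Pi_m$
is the action of $\mu$ by right translation. Hence the spectral radius $r$ of
$\Theta$ on $E''$ is $O(Q^{-1/2m})$.

{\it The trace.}
Write $E''=\bigoplus_\sigma\sigma\otimes E_\sigma$, where $\sigma$ runs over the
irreducible representations of $D_n$. We use the following theorem of Shechter
\cite[Theorem I]{Sh}, conjectured and proved in type $A$ by Aizenbud and Avni
\cite{AiAv}. Let a connected reductive group scheme $\mathcal D$ over $\ZM$ act on
a scheme $\mathcal X$ of finite type, a Borel subgroup having finitely many orbits
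on each geometric fibre. Then the multiplicities of the irreducible representations
of $\mathcal D(\FM)$ in $\CM[\mathcal X(\FM)]$ are bounded independently of the
finite field $\FM$. We apply this to the split model of $\Db$ and to the
$\FM_{q^{n_0}}$-form of $\Gb/\Hb$, viewed as a scheme over $\ZM$. It gives
$\dim E_\sigma=O(1)$.

We have $\Theta\circ F(x)=x\circ\Theta$ for $x\in D_n$. So only the $F$-stable
$\sigma$ contribute to the trace. For such a $\sigma$, choose a unitary operator
$u_\sigma$ with $u_\sigma\sigma(F(x))=\sigma(x)u_\sigma$. Then $\Theta$ acts on
$\sigma\otimes E_\sigma$ as $u_\sigma\otimes\Theta_\sigma$, and the eigenvalues of
$\Theta_\sigma$ have modulus at most $r$.

Fix $x\in D_n$. By Lang's theorem, the map $g\mapsto xF(g)x^{-1}$ has $|\Db^F|$
fixed points on $\Db$. Computing its trace on the group algebra of $D_n$, we get
$$\sum_{\sigma\ F\text{-stable}}|\Tr(\sigma(x)u_\sigma^{-1})|^2\le|\Db^F|.$$
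Taking $x=1$ bounds $\sum|\Tr u_\sigma|^2$ by $|\Db^F|$. Averaging over $x$ and
using Schur orthogonality bounds the number of terms by $|\Db^F|$. Therefore
$\sum|\Tr u_\sigma|\le|\Db^F|$, and the trace of $\Theta$ on $E''$ is $O(r)$.\fin

\step{Third step: unipotent radicals.}
We prove Theorem B(b). Let $\Lb$ be the $F$-stable Levi complement. Then $\Lb\Nb$
is an $F$-stable parabolic subgroup, and its unipotent radical $\Rb$ is contained
in $\Ub$. The group $\Nb/\Rb$ is normal in $\Lb\Nb/\Rb$ and is generated by
connected unipotent subgroups, so it is semisimple. Let
$\pi:\tilde\Nb\to\Nb/\Rb$ be its simply connected covering, to which $F$ lifts
\cite[9.16]{St}.

The group $\Ub/\Rb$ lifts to the unipotent radical $\tilde\Ub$ of a parabolic
subgroup of $\tilde\Nb$ with an $F$-stable Levi complement $\tilde\Lb$, and
$\langle\tilde\Ub\rangle_F=\tilde\Nb$. By the Bruhat decomposition, (\ref{count})
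applies to $(\tilde\Nb,\tilde\Ub,\tilde\Lb)$. So $\Yb_{\tilde\Ub}$ is irreducible.

The inverse image of $\pi(\Yb_{\tilde\Ub})$ in $\Nb$ is a closed irreducible subset
of $\Yb_\Ub$ of dimension $\dim\Ub$. It is therefore the component through $1$. If
$y\in\Yb_{\tilde\Ub}$ and $\pi(y)$ is $F$-fixed, then
$\LC(y)\in\tilde\Ub\cap\ker\pi=1$. So the stabilizer of this component is the
inverse image of $\pi(\tilde\Nb^F)$ in $\Nb^F$. As $\tilde\Nb^F$ is generated by its
unipotent elements \cite[12.4]{St}, this inverse image is $O^{p'}(\Nb^F)$. Finally,
$\Ub\cap F^{-1}(\Ub)$ is normalized by a maximal torus of $\Lb$, so it is connected
and (\ref{fibres}) applies.

\step{Fourth step: counting zeros.}
In this step and the next one, $\Gb$ is simple and simply connected. Let $F_p$ be
its split Frobenius endomorphism over $\FM_p$. By \cite[\S11]{St}, every bijective
endomorphism of $\Gb$ has the form
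$\psi=\operatorname{ad}(g)\circ\tau\circ F_p^a$ with $a\ge0$. Here $\tau$ is a graph
automorphism (possibly trivial), or a special isogeny with $\tau^2=F_p$ in type
$B_2$, $F_4$ ($p=2$) or $G_2$ ($p=3$). We put $q_\psi=p^a$ in the first case and
$q_\psi=p^{a+1/2}$ in the second. Thus $q_F=q$. There is an absolute integer
$\kappa\ge1$ such that:
\fact{twist}{If $f\in A_e$, then $f\circ\psi=h^{p^a}$ for some $h\in A_{\kappa e}$.}
In rank at most $8$, this is because only finitely many $\tau$ occur. In rank at
least $9$, the graph automorphisms preserve $A_1$, and we take $\kappa=1$.

Let $\nu$ be $d$-connected, with base point $s_0$, and assume that $\nu(\Sb)$ lies
in no set $a^{-1}\Mb F(a)$ as in Theorem C. After replacing $\nu$ by
$a\nu F(a)^{-1}$, where $\LC(a)=\nu(s_0)$, we may assume that $\nu(s_0)=1$. Let
$\Yb$ be the connected component of $(s_0,1)$ in $\Yb_\nu$, let $y:\Yb\to\Gb$ be the
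second projection and let $\Gamma\subset\Gb^F$ be the stabilizer of $\Yb$. Since
$\Sb$ is connected, $\Yb\to\Sb$ is a $\Gamma$-torsor. Its fibre at $s_0$ is
$\Gamma$. We have to prove that $\Gamma=\Gb^F$, and we begin with two facts.
\fact{zeros}{If $\kappa de<q-1$ and $f\in A_e$ vanishes on $\Gamma$, then $f$
vanishes on $y(\Yb)$.}

\noindent{\it Proof of (\ref{zeros}) -}
Let $\Cb\to\Sb$ be a curve of degree $\le d$. Let $\Cb'$ be a component of
$\Cb\times_\Sb\Yb$ and let $n$ be its degree over $\Cb$. If $x$ is a point of the
smooth completion of $\Cb'$ and $g\in\Gb(k(\Cb'))$, let $\|g\|_x\ge0$ be the largest
order of pole at $x$ of the functions $h(g)$, $h\in A_1$. We have
$\|gg'\|_x\le\|g\|_x+\|g'\|_x$ and $\sum_x\|\nu\|_x\le nd$.

Choose $\delta$ such that $F^\delta$ is a power of $F_p$ up to an inner
automorphism. From $F(y)=y\nu$ we get
$F^\delta(y)=y\,\nu\,F(\nu)\cdots F^{\delta-1}(\nu)$. By (\ref{twist}),
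$$q^\delta\|y\|_x=\|F^\delta(y)\|_x\le
\|y\|_x+\kappa(1+q+\cdots+q^{\delta-1})\|\nu\|_x.$$
So $\|y\|_x\le\kappa\|\nu\|_x/(q-1)$. Hence $f(y)$ has at most
$\kappa den/(q-1)<n$ poles, counted with multiplicity. If it vanishes on one fibre
of $\Cb'\to\Cb$, it has $n$ distinct zeros, and so it is zero.

The vanishing of $f(y)$ on the fibres of $\Yb\to\Sb$ therefore propagates from $s_0$
along chains of curves of degree $\le d$. The points reached are dense in $\Sb$, so
the fibres above them are dense in $\Yb$.\fin

\fact{dense}{If $\kappa^2de<q-1$, then no non-zero element of $A_e$ vanishes on
$\Gamma$.}

\noindent{\it Proof of (\ref{dense}) -}
Let $I$ be the space of elements of $A_e$ which vanish on $\Gamma$, and let $\Kb$ be
its zero set in $\Gb$. Since $I$ is stable under left translation by $\Gamma$, an
element $g$ lies in $\Kb$ if and only if right translation by $g$ preserves $I$. So
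$\Kb$ is a subgroup.

Let $f\in I$ and $i\ge0$. By (\ref{twist}), $f\circ F^i$ is a power of some
$h\in A_{\kappa e}$, and $h$ vanishes on $\Gamma$. By (\ref{zeros}), $h$ vanishes on
$y(\Yb)$. Hence $\Kb$ contains the subgroup $\Mb$ generated by the sets
$F^i(y(\Yb))$. This subgroup is connected and $F$-stable, and it contains
$\LC(y(\Yb))=\nu(\Sb)$. So $\Mb=\Gb$ and $I=0$.\fin

\step{Fifth step: identification of the stabilizer.}
Let $Z$ be the centre of $\Gb$. The group theory that we need is the following.
\fact{finite}{There is an absolute constant $e_0\ge6$, which can be taken equal to
$6$ in rank at least $9$, with this property. If no non-zero element of $A_{e_0}$
vanishes on a finite subgroup $\Gamma$ of $\Gb$, then there is a Steinberg
endomorphism $F'$ such that $[\Gb^{F'},\Gb^{F'}]\subset\Gamma Z$ and
$F'(\gamma)\in\gamma Z$ for all $\gamma\in\Gamma$.}

\noindent{\it Proof of (\ref{finite}) -}
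In rank at most $8$, we use the theorem of Larsen and Pink \cite[Theorem 0.5]{LaPi}
(see \cite{BaDo} for an effective form). It says that a finite subgroup
$\bar\Gamma$ of the adjoint group $\bar\Gb$ either lies in a proper subgroup whose
degree is bounded in terms of the root system, or satisfies
$[\bar\Gb^{F'},\bar\Gb^{F'}]\subset\bar\Gamma\subset\bar\Gb^{F'}$ for a Steinberg
endomorphism $F'$. We apply it to the image of $\Gamma$. In the first case, a
non-zero function of bounded degree vanishes on $\Gamma$, which is excluded for
$e_0$ large. In the second case, we lift $F'$ to $\Gb$.

Assume now that the rank is at least $9$. Let $\GC$ be the group $GL(V)$, $Sp(V)$
or $O(V)$ whose identity component has the image of $\Gb$ as its derived group. (It
is $Sp(V)$ in type $B$ when $p=2$.) Consider the following condition on a finite
subgroup $\bar\Gamma$ of $\GC$:
\begin{itemize}
\item[$(*)$] for $l=5,6$ and $0\le j\le l$, the $\GC$-composition factors of
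$V^{\otimes(l-j)}\otimes(V^*)^{\otimes j}$ are irreducible under $\bar\Gamma$, and
non-isomorphic ones remain non-isomorphic.
\end{itemize}
As $\dim V\ge10$, the result of Guralnick and Tiep \cite[Corollary 2.10]{GuTi}
reads as follows. If $(*)$ holds, then there is a power $q'\ge4$ of $p$ such that
$O^{p'}(\bar\Gamma)$ is a natural subgroup of one of these forms:
\begin{itemize}
\item $SL(q')$ or $SU(q')$, if $\GC=GL(V)$;
\item $\Omega(q')$, of either type, if $\GC=O(V)$;
\item $Sp(q')$, or $\Omega^\pm(q')$ with $p=2$, if $\GC=Sp(V)$.
\end{itemize}

Let us first check the analogue of $(*)$ for $\Gb$. It is clear for $GL(V)$ and
$Sp(V)$. For $O(V)$, we have $\dim V\ge18$. The highest weights which occur have at
most $6$ non-zero coordinates, so they are fixed by graph automorphisms, and the
composition factors remain irreducible. Two distinct factors could only become
isomorphic if $p\ne2$ and they differed by $\det$. To exclude this, restrict to the
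group of sign changes of an orthonormal basis. Each character which occurs involves
at most $6$ coordinates, so its product with $\det$ involves at least $12$.

By the hypothesis on $\Gamma$, every $\Gamma$-submodule of a $\Gb$-module with
matrix coefficients in $A_6$ is a $\Gb$-submodule. Applying this to sums of two
composition factors, we see that the image $\bar\Gamma$ of $\Gamma$ satisfies $(*)$.
The case $\Omega^\pm(q')\subset Sp(V)$ does not occur. Indeed, $\Gamma$ would then
stabilize the line spanned by a quadratic form, and hence so would $Sp(V)$.

So $O^{p'}(\bar\Gamma)$ is the image of the perfect group $\Gb^{F'}$, for some
Frobenius endomorphism $F'$. Then $\Gb^{F'}\subset\Gamma Z$, and $\Gamma$ normalizes
$\Gb^{F'}Z$, hence also its derived group $\Gb^{F'}$. It follows that
$\gamma^{-1}F'(\gamma)$ centralizes $\Gb^{F'}$ for all $\gamma\in\Gamma$. As
$\Gb^{F'}$ is irreducible on $V$, this element is central.\fin

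\medskip

We can now finish the proof of Theorem C. Assume that
$$\kappa^2d\max(e_0,\kappa q_1+1)<q-1.$$
This follows from $q>c\,d\,q_1$ for a suitable absolute constant $c$. In rank at
least $9$, it is the condition stated in the theorem.

The bijective endomorphisms of $\Gb$ and their inverses form a group, on which
$\psi\mapsto q_\psi$ extends to a homomorphism to $p^{\ZM/2}$. The endomorphisms are
the elements with $q_\psi\ge1$. Let $\AC$ be the subgroup of those $\psi$ such that
$\psi(\gamma)\in\gamma Z$ for all $\gamma\in\Gamma$. It contains $F$. By
(\ref{dense}), it also contains an endomorphism $F'$ as in (\ref{finite}).

Let $\psi\in\AC$ with $1\le q_\psi\le q_1$. Let $x_{ij}\in A_1$ be the matrix
coefficients of a non-trivial composition factor $V'$ of $V$. The functions
$$(x_{ij}\circ\psi)\,x_{lm}-(x_{lm}\circ\psi)\,x_{ij}$$
lie in $A_{\kappa q_1+1}$. They vanish on $\Gamma$, since $Z$ acts on $V'$ by
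scalars. By (\ref{dense}) they are zero. So $\psi(g)g^{-1}$ acts on $V'$ by a
scalar, and hence lies in $Z$, for all $g\in\Gb$. As $\Gb$ is connected, $\psi$ is
the identity.

In particular, $\psi\mapsto q_\psi$ is injective on $\AC$. So $\AC$ is cyclic,
generated by an endomorphism $F_1$ with $q_{F_1}>q_1$. By the definition of $q_1$,
this forces $F=F_1$. Hence $F'$ is a power of $F$, and
$[\Gb^F,\Gb^F]\subset\Gamma Z$. Since $q>7$, the group $\Gb^F$ is perfect. Taking
derived groups once more, we get $\Gamma=\Gb^F$.

\step{Sixth step: subgroups of maximal rank.}
We return to Theorem A, where it remains to prove (iii) $\Rightarrow$ (ii) for
large $q$. Let $\Gb_{\rm sc}$ be the simply connected covering of $[\Gb,\Gb]$. The
inverse image of $\Hb$ under the isogeny $\Gb_{\rm sc}\times Z(\Gb)^\circ\to\Gb$ has
the form $\Hb_{\rm sc}\times Z(\Gb)^\circ$. The group $\Hb_{\rm sc}$ is connected of
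maximal rank and satisfies (iii), and $\Yb_{\Hb_{\rm sc}}\times Z(\Gb)^\circ$ maps
onto $\Yb_\Hb$. So we may assume that $\Gb=\Gb_{\rm sc}$.

Being generated by a maximal torus and root subgroups, $\Hb$ is the product of its
intersections with the simple factors of $\Gb$. We may therefore assume that
$\Gb=\prod_{i\in\ZM/m\ZM}\Gb_i$, with $\Gb_i$ simple and $F(\Gb_{i+1})=\Gb_i$, and
that $\Hb=\prod\Hb_i$. Put
$$\Sb=\Hb_0\times F(\Hb_1)\times\cdots\times F^{m-1}(\Hb_{m-1})\subset\Gb_0^m,$$
and let $\nu:\Sb\to\Gb_0$ be the product map. If $\LC((g_i))=(h_i)$, then
$$g_0^{-1}F^m(g_0)=h_0F(h_1)\cdots F^{m-1}(h_{m-1}).$$
The projection $\Gb^F\to\Gb_0^{F^m}$ is an isomorphism. So the torsor
$\Yb_\Hb\to\Hb$ is the pull-back of the torsor $\Yb_\nu\to\Sb$, formed for
$(\Gb_0,F^m)$, along the bijective isogeny $\Hb\to\Sb$. It is thus enough to show
that $\Yb_\nu$ is connected.

A connected subgroup of maximal rank of $\Gb_0$ is generated by its maximal tori,
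since $[\Tb,\Ub_\alpha]=\Ub_\alpha$. Each maximal torus is generated by the images
of the coroots $\alpha^\vee$ of the long roots. The curves
$t\mapsto a\,\alpha^\vee(t)\,b$ have degree at most an absolute constant $d_0$. In
rank at least $9$ we can take $d_0=2$, as the weights of $\alpha^\vee$ on $V$ lie in
$\{0,\pm1\}$. So $\nu$ is $d_0$-connected, with base point $1$.

If $\nu(\Sb)$ lay in a proper $F^m$-stable subgroup $\Mb_0$ of $\Gb_0$, then $\Hb$
would lie in the proper $F$-stable subgroup $\prod_{0\le i<m}F^{-i}(\Mb_0)$. This
contradicts (iii). Since $\nu(1)=1$, nothing more is needed in the fourth and fifth
steps. They show that $\Yb_\nu$ is connected as soon as $q^m>c^2d_0^2$. In rank at
least $9$ it suffices that $q^m-1>2\max(6,q^{m/2}+1)$, which holds if $q^m>13$.
Theorem A is proved.

\step{Last step: the counterexamples.}
We prove the three parts of Theorem D in reverse order.

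\medskip

\noindent{\it Proof of (c) -}
If $q_1=1$, take $\nu=\LC$. Then $\Yb_\nu\to\Gb$ has a section. Otherwise, write
$F=F_1^m$ with $q_{F_1}=q_1$, and take $\nu(z)=zF_1(z)\cdots F_1^{m-1}(z)$. Then
$\nu(g^{-1}F_1(g))=\LC(g)$. So $\nu$ is onto, and $\Yb_\nu$ has a component of
degree $|\Gb^{F_1}|<|\Gb^F|$ over $\Gb$. By (\ref{twist}), the curves
$t\mapsto a\,\alpha^\vee(t)$, with $\alpha$ a long root of any maximal torus, have
degree at most $d_0(1+\kappa q)$ for $\nu$ in the first case. They have degree at
most $d_0\kappa(q-1)/(q_1-1)$ in the second, where $q_1\ge\sqrt2$.\fin

\medskip

\noindent{\it Proof of (b) -}
Let $\Gb=SL_3$, and let $\Ub_j$ ($j\in\ZM/6\ZM$) be its root subgroups in cyclic
order. Choose a unitary Frobenius endomorphism with $F(\Ub_j)=\Ub_{j+1}$. As $\Ub_0$
and $\Ub_1$ commute, $\Hb=\LC(\Ub_0)$ is a connected subgroup of dimension $1$. We
have $[\Hb,F(\Hb)]=[\Ub_0,\Ub_2]=\Ub_1$, so $\langle\Hb\rangle_F=\Gb$. But
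$\Yb_\Hb=\Gb^F\Ub_0$ has $|\Gb^F|$ components. Since $\Hb\cap F^{-1}(\Hb)=1$, so does
$\Xb_\Hb$.\fin

\medskip

\noindent{\it Proof of (a) -}
Let $p=2$ and let $\Gb$ be of type $G_2$, with split maximal torus $\Tb$ and short
roots $\alpha_j$ ($j\in\ZM/6\ZM$) in cyclic order. Its $6$-dimensional module has an
$\FM_2$-basis of weight vectors $b_j$, and carries the invariant form
$\langle v,v'\rangle=\sum_jv_jv'_{j+3}$. The root subgroup $\Ub=\{x(t)\}$ of
$\alpha_0$ acts by
$$x(t)v=v+tv_2b_1+tv_4b_5+t^2v_3b_0.$$
Let $n\in\Gb(\FM_2)$ represent the rotation by $\pi/3$, so that $nb_j=b_{j+1}$. Put
$F=\operatorname{ad}(n)\circ F_2$ and $\Hb=\Tb\Ub$. The short root subgroups generate
$\Gb$, so (iii) holds. Also $\Hb\cap F^{-1}(\Hb)=\Tb$. By (\ref{fibres}), it is
enough to show that $\Yb_\Hb$ is reducible.

The multiplication $\Yb_\Ub\times\Tb\to\Yb_\Hb$ is onto, and its fibres are the
orbits of $\Tb^F$. So the components of $\Yb_\Hb$ correspond to the $\Tb^F$-orbits
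on the components of $\Yb_\Ub$. As $|\Tb^F|=2^2-2+1=3$, it suffices to show that
$\Yb_\Ub$ has an even number of components.

The group $\Gb^F\simeq G_2(2)$ has a subgroup of index $2$. The quotient of $\Yb_\Ub$
by this subgroup is a double covering of $\Ub$, and we shall prove that it is
trivial. It has an equation $z^2+z=f(t)$, for a unique polynomial $f$ involving only
odd powers of $t$. The short roots generate the character group of $\Tb$ and are
permuted transitively by $F$, so $\alpha_0$ is injective on $\Tb^F$. Hence the
covering is invariant under multiplication of $t$ by cube roots of unity, and
$f\in k[t^3]$. Suppose that $f\ne0$. Its degree $m$ is then odd and at least $3$.

We contradict this by an argument in the manner of Krasner's lemma. Let
$K=k((u^{-1}))$, and let $K^s$ be a separable closure with its absolute value. Put
$t=u^3$ and $\varepsilon=u^{-5}$. Choose $y\in\Gb(K^s)$ with $\LC(y)=x(t)$. The
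semilinear map $\Phi$ given by $(\Phi v)_j=v_{j-1}^2$ satisfies
$\Phi(gv)=F(g)\Phi(v)$, and its fixed vectors span the module over $k$. If $w$ is
such a vector, then $v=y^{-1}w$ satisfies $\Phi(v)=x(t)v$, that is,
$$v_1^2=v_2,\qquad v_2^2=v_3,\qquad v_3^2=v_4,$$
$$v_4^2=v_5+tv_4,\qquad v_5^2=v_0+t^2v_3,\qquad v_0^2=v_1+tv_2.$$
If $|v_4|>|t|$, the fourth and fifth equations give $|v_5|=|v_4|^2$ and
$|v_0|=|v_4|^4$, which contradicts the sixth. So $|v_4|\le|t|$, $|v_3|\le|t|^{1/2}$
and $|v_2|\le|t|^{1/4}$.

Put $g=y\,x(\varepsilon)\,y^{-1}$. For two $\Phi$-fixed vectors $w$ and $w'$, we have
$$\langle(g-1)w,w'\rangle=\varepsilon(v_2v'_4+v_4v'_2)+\varepsilon^2v_3v'_3.$$
This has absolute value less than $1$, because $|\varepsilon|=|t|^{-5/3}$. So $g$ is
integral and reduces to $1$. By Hensel's lemma, there is a unique integral
$h\in\Gb(K^s)$ which reduces to $1$ and satisfies $\LC(h)=g$. Then
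$$\LC(hy)=y^{-1}g\,y\,x(t)=x(t+\varepsilon).$$
If an element of $\operatorname{Gal}(K^s/K)$ sends $y$ to $\gamma y$, with
$\gamma\in\Gb^F$, then it sends $h$ to $\gamma h\gamma^{-1}$, by uniqueness. So it
sends $hy$ to $\gamma hy$. The $\Gb^F$-torsors over $K$ defined by $x(t)$ and
$x(t+\varepsilon)$ are therefore isomorphic. Hence $f(t+\varepsilon)-f(t)$ has the
form $z^2+z$ with $z\in K$. This is impossible, since it has a pole of odd order
$3(m-1)-5>0$.\fin

\bigskip

\end{document}
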